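\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof for list 3-coloring graphs with no triangle\\ and no induced seven-vertex path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonomo-Braberman, Chudnovsky, Goedgebeur, Maceli, Schaudt, Stein and Zhong showed that list 3-coloring can be solved in time $O(n^5(n+m))$ on $\{P_7,C_3\}$-free graphs with $n$ vertices and $m$ edges, and in time $O(n^2(n+m))$ on the bipartite ones. We give a short proof of this theorem. The only result it quotes is the linear-time algorithm for lists of size two. The proof also lowers the two bounds to $O(n^3(n+m))$ and $O(n(n+m))$.
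\end{abstract}

\section{Introduction}

A \emph{3-coloring} of a graph $G$ gives each vertex a color from $\{1,2,3\}$ so that the ends of every edge get different colors. In the \emph{list 3-coloring problem}, each vertex $v$ comes with a list $L(v)\subseteq\{1,2,3\}$. The task is to find a \emph{coloring of $(G,L)$}, that is, a 3-coloring $f$ with $f(v)\in L(v)$ for all $v$. We write $n$ and $m$ for the numbers of vertices and edges of $G$. The problem is NP-complete, but it becomes a case of 2-SAT when no list has three entries.

\begin{theorem}[\cite{ERT,Viz}, with \cite{APT}]\label{thm:2sat}
If all lists have size at most two, then in time $O(n+m)$ one can find a coloring of $(G,L)$ or decide that there is none.
\end{theorem}

A graph is \emph{$\mathcal H$-free} if it has no induced subgraph isomorphic to a member of $\mathcal H$. As usual, $P_t$ is the path and $C_t$ the cycle with $t$ vertices. Polynomial-time algorithms for 3-coloring were given for $P_6$-free graphs by Randerath and Schiermeyer~\cite{RS}, and for $\{P_7,C_3\}$-free graphs by Chudnovsky, Maceli and Zhong~\cite{CMZ}. Bonomo, Chudnovsky, Maceli, Schaudt, Stein and Zhong~\cite{P7} solved list 3-coloring for all $P_7$-free graphs in time $O(n^{21}(n+m))$. For $P_t$-free graphs with fixed $t\ge 8$, the problem can be solved in quasipolynomial time~\cite{PPR}. We refer to~\cite{GJPS} for a survey and to~\cite{Rz} for a recent account.

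Our subject is the main theorem of Bonomo-Braberman, Chudnovsky, Goedgebeur, Maceli, Schaudt, Stein and Zhong~\cite[Theorem~1.4]{source}. It solves list 3-coloring for $\{P_7,C_3\}$-free graphs in time $O(n^5(n+m))$, and in time $O(n^2(n+m))$ if the graph is bipartite. We prove it in the following stronger form. Ordinary 3-coloring is the case where all lists are $\{1,2,3\}$.

\begin{theorem}\label{thm:main}
Let $G$ be a $\{P_7,C_3\}$-free graph with lists $L(v)\subseteq\{1,2,3\}$. In time $O(n^3(n+m))$ one can find a coloring of $(G,L)$ or decide that there is none. If $G$ is also $C_5$-free, and in particular if $G$ is bipartite, time $O(n(n+m))$ suffices.
\end{theorem}

We keep the general plan of~\cite{source}, which is to precolor some vertices and then apply Theorem~\ref{thm:2sat}. Several tools also come from there. One is to order vertices by nested neighborhoods and to guess where the color first changes; such an ordering appears in~\cite[Section~2]{CMZ} as well. Another is to discard dominated vertices, a standard reduction which \cite{source} applies in the bipartite case, and then to prolong induced paths at undominated ends. Zhou, Zhong and Huang~\cite{ZZH} use the same device to bound distances from an odd cycle, as we do in Claim~\ref{cl:cycle}. The induced paths in Claims~\ref{cl:nested} and~\ref{cl:good} are variants of paths in~\cite[Section~3]{source}, and the first paragraph of the proof of Claim~\ref{cl:bip} follows~\cite[Section~4.2]{source}. Everything we use from these papers is proved below.

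The simplification has two sources. For bipartite graphs, one extremal choice gives six vertices whose colors shorten all the lists. This replaces the analysis of four types of colored 6-cycles in~\cite{source}, together with its two nested iterations. For graphs with a 5-cycle, we again use domination, and we work around a three-vertex path of the cycle that carries all three colors. We then need no description of the components away from the cycle and no classification of the remaining vertices, and we make three guesses instead of five. The results of~\cite{source} on minimal obstructions are independent of its algorithm and are not treated here.

Section~\ref{sec:defs} fixes the terminology and states the structural result behind Theorem~\ref{thm:main}. We prove that result for non-bipartite graphs in Section~\ref{sec:odd} and for bipartite graphs in Section~\ref{sec:bip}. Section~\ref{sec:alg} turns it into an algorithm.

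\section{Basic definitions}\label{sec:defs}

Graphs are finite and simple, and $N(v)$ is the set of neighbors of $v$. A vertex $v$ is \emph{dominated} by a vertex $u\ne v$ if $N(v)\subseteq N(u)$. Thus an \emph{undominated} vertex has, for every other vertex $u$, a neighbor outside $N(u)$. In a triangle-free graph, two vertices with a common neighbor are non-adjacent. We use this without comment when checking that a path is induced.

A \emph{precoloring} is a map $p\colon S\to\{1,2,3\}$ with $S\subseteq V(G)$. A vertex is \emph{forced} by $p$ if it lies in $S$ or has two neighbors in $S$ with different colors. In either case, $p$ determines its color in every 3-coloring that extends $p$. We call $p$ \emph{good} if every undominated vertex has a forced neighbor. A \emph{cover} of $G$ is a family of precolorings such that every 3-coloring of $G$ extends a good member of the family. For example, if $S$ contains a neighbor of every undominated vertex, then the $3^{|S|}$ precolorings of $S$ form a cover.

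\begin{proposition}\label{prop:cover}
Every connected $\{P_7,C_3\}$-free graph $G$ with $n\ge2$ has a cover of size $O(n^3)$. If $G$ is $C_5$-free, it has a cover of size at most $3^7$.
\end{proposition}

Lists play no role in this statement. In the next two sections, $G$ is a graph as in the proposition.

\section{Precoloring non-bipartite $\{P_7,C_3\}$-free graphs}\label{sec:odd}

\subsection{The shortest odd cycle}

Suppose $G$ is not bipartite, and let $C=c_1-\dots-c_\ell-c_1$ be a shortest odd cycle. It is induced, so $\ell\in\{5,7\}$.

\begin{claim}\label{cl:cycle}
If $\ell=7$, every vertex has a neighbor on $C$. If $\ell=5$, every undominated vertex is at distance at most two from $C$.
\end{claim}

\begin{proof}
Let $w$ be at distance $k\ge2$ from $C$, and let $w=v_1,v_2,\dots,v_k$ be the first $k$ vertices of a shortest path from $w$ to $C$. The vertex $v_k$ is adjacent to some but not all vertices of $C$. As $\ell$ is odd, we can rotate the labels so that $v_k$ is adjacent to $c_1$ and not to $c_3$. If $\ell=7$, then $v_k$ is not adjacent to $c_4$ or $c_5$ either, since either edge would close a 5-cycle. Hence
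\[
v_1-\dots-v_k-c_1-\dots-c_{\ell-2}
\]
is an induced path with $k+\ell-2$ vertices. This is impossible for $\ell=7$.

Now let $\ell=5$, and suppose that $k\ge3$ and $w$ is undominated. Take $u\in N(w)\setminus N(v_3)$. The vertices that follow $v_3$ on the path are at distance at least three from $w$, so none is adjacent to $u$. Putting $u$ in front therefore gives an induced path with $k+4\ge7$ vertices, a contradiction.
\end{proof}

If $\ell=7$, the $3^7$ precolorings of $V(C)$ thus form a cover. For the rest of this section, let $\ell=5$.

\subsection{Three ordered sets around a 5-cycle}

Fix one of the 30 possible 3-colorings of $C$. Some color appears exactly once, so after renaming vertices and colors we may assume that
\[
c_1,c_2,c_3,c_4,c_5\quad\text{have colors}\quad 1,2,1,2,3.
\]
Define the following disjoint subsets of $V(G)\setminus V(C)$:
\begin{itemize}
\item $A$, the vertices adjacent to $c_1$ and not to $c_4$;
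\item $B$, the vertices adjacent to $c_4$ and not to $c_1$;
\item $D$, the vertices whose only neighbor on $C$ is $c_5$;
\item $Q$, the vertices with no neighbor in $\{c_1,c_5,c_4\}$.
\end{itemize}
The setting is symmetric under exchanging $c_1$ with $c_4$, $c_2$ with $c_3$, $A$ with $B$, and color 1 with color~2. We say that a vertex of $A\cup B$ \emph{sees} an edge of $G[Q]$ if it is adjacent to an end of that edge.

\begin{claim}\label{cl:nested}
Of any two vertices of $A$, one sees all the edges seen by the other. The same holds for~$B$.
\end{claim}

\begin{proof}
Suppose that $a\in A$ sees $xy$ but not $x'y'$, while $a'\in A$ sees $x'y'$ but not $xy$. Name the ends so that $ax$ and $a'x'$ are edges, and let $H=G[\{x,y,x',y'\}]$. If $H$ is disconnected, then
\[
y-x-a-c_1-a'-x'-y'
\]
is an induced $P_7$. So $H$ is connected. The vertex $x$ is distinct from $x'$ and $y'$, and it is not adjacent to both. Hence $H$ contains an induced path $x-q-q'$. As $x$ is the only neighbor of $a$ in $H$,
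\[
q'-q-x-a-c_1-c_5-c_4
\]
is an induced $P_7$, a contradiction. The statement for $B$ is symmetric.
\end{proof}

Order each of $A$ and $B$ by non-increasing number of edges seen. By Claim~\ref{cl:nested}, a vertex then sees every edge that is seen by a later vertex of its set. Order $D$ arbitrarily.

\subsection{The precolorings}

Let $f$ be a 3-coloring of $G$ that extends the fixed coloring of $C$. For $X\in\{A,B,D\}$, let $X_f$ be the shortest initial segment of $X$ on which $f$ takes two values, or all of $X$ if there is no such segment. Put
\[
S=V(C)\cup A_f\cup B_f\cup D_f .
\]

\begin{claim}\label{cl:good}
The restriction of $f$ to $S$ is good.
\end{claim}

\begin{proof}
Suppose that an undominated vertex $w$ has no forced neighbor. In particular $w$ has no neighbor in $S$, so $w\in Q$. We will use the following observation.
\begin{quote}
$(*)$ If $w$ has a neighbor $v$ in $X\in\{A,B,D\}$, then $X_f$ contains vertices of two different colors, and they precede $v$. These colors are $2,3$ for $A$, they are $1,3$ for $B$, and they are $1,2$ for $D$.
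\end{quote}
Indeed, $v\notin X_f$, so $X_f\ne X$; and the colors are determined by the color of $c_1$, $c_4$ or $c_5$, respectively. We now show that $w$ has no common neighbor with any vertex of $C$. This puts $w$ at distance at least three from $C$, contrary to Claim~\ref{cl:cycle}.

\medskip\noindent
\emph{Step 1: $w$ has no common neighbor with $c_5$.}
Suppose $d$ is one. Since $d$ is not forced and $c_5$ is the only vertex of color 3 on $C$, we have $d\in D$. Take $u\in N(w)\setminus N(c_5)$. As $u$ is not forced, its neighbors on $C$, if any, have a single color. By symmetry, we may assume that $u$ is adjacent to neither $c_2$ nor $c_4$. The only possible chord of the path
\[
u-w-d-c_5-c_4-c_3-c_2
\]
is then $uc_3$, so $uc_3$ is an edge. By $(*)$, some $d'\in D_f$ has color 2. It is not adjacent to $u$, since otherwise $d'$ and $c_3$ would force $u$. Hence
\[
d'-c_5-d-w-u-c_3-c_2
\]
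is an induced $P_7$, a contradiction.

\medskip\noindent
\emph{Step 2: $w$ has no common neighbor with $c_1$ or $c_4$.}
By symmetry, suppose $a\in N(w)\cap N(c_1)$. Since $a$ is not forced, $a\in A$. Take $u\in N(w)\setminus N(c_1)$. By Step~1, $u$ is not adjacent to $c_5$, so $u\in Q$ or $u\in B$.

If $u\in Q$, then $a$ sees the edge $wu$. By $(*)$ and the order of $A$, so do two vertices of $A_f$ with different colors. Neither is adjacent to $w$, so both are adjacent to $u$. Then $u$ is forced, a contradiction.

If $u\in B$, then by $(*)$ there are $a'\in A_f$ and $b'\in B_f$ of color 3. They are non-adjacent, as they have the same color. Also, $a'$ is not adjacent to $u$, and $b'$ is not adjacent to $a$, since otherwise $u$ or $a$ would be forced. Hence
\[
a'-c_1-a-w-u-c_4-b'
\]
is an induced $P_7$, a contradiction.

\medskip\noindent
\emph{Step 3: $w$ has no common neighbor with $c_2$ or $c_3$.}
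By symmetry, suppose $v\in N(w)\cap N(c_2)$. Take $u\in N(w)\setminus N(c_2)$. By Steps~1 and~2, both $u$ and $v$ lie in $Q$. Hence
\[
u-w-v-c_2-c_1-c_5-c_4
\]
is an induced $P_7$, a contradiction.
\end{proof}

All vertices of $X_f$, except possibly the last, have the same color. So the restriction of $f$ to $X_f$ is specified by the length of a segment and two colors, which leaves at most $9n$ possibilities. We list all combinations of these possibilities for $A$, $B$ and $D$, for each coloring of $C$. By Claim~\ref{cl:good}, the result is a cover, and it has size at most $30(9n)^3$.

\section{Precoloring $P_7$-free bipartite graphs}\label{sec:bip}

Now suppose that $G$ is bipartite.

\begin{claim}\label{cl:bip}
Let $W$ be the set of undominated vertices on one side of $G$. Then some set of at most three vertices contains a neighbor of every vertex of $W$.
\end{claim}

\begin{proof}
We may assume $|W|\ge2$. Choose distinct $x,y\in W$ with as few common neighbors as possible. Suppose they have none. A shortest path between them is induced and has even length, so it has the form $x-a-v-b-y$. Take $x'\in N(x)\setminus N(v)$ and $y'\in N(y)\setminus N(v)$. Then $x'-x-a-v-b-y-y'$ is an induced $P_7$, a contradiction.

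So we can choose
\[
z\in N(x)\cap N(y),\qquad x'\in N(x)\setminus N(y),\qquad y'\in N(y)\setminus N(x).
\]
Suppose that some $w\in W$ has no neighbor in $\{x',y',z\}$; in particular $w\ne x,y$. The set $N(w)\cap N(x)$ is at least as large as $N(x)\cap N(y)$, and it misses $z$. It therefore contains a vertex $a\notin N(y)$. Likewise, $N(w)\cap N(y)$ contains a vertex $b\notin N(x)$. As $G$ is bipartite,
\[
x'-x-a-w-b-y-y'
\]
is an induced $P_7$, a contradiction.
\end{proof}

Applying the claim to both sides gives a set of at most six vertices whose precolorings form a cover. This completes the proof of Proposition~\ref{prop:cover}.

\section{The algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:main}.

\subsection{Reducing to lists of size two}

As long as some vertex $v$ with $L(v)=\{1,2,3\}$ is dominated by a vertex $u$ in the current graph, we delete $v$. A coloring of the smaller instance extends by giving $v$ the color of $u$, so the answer does not change. We then treat each component separately, single vertices being trivial. We may thus assume that $G$ is connected, that $n\ge2$, and that every vertex with a list of size three is undominated.

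For each precoloring $p$ in the cover of Proposition~\ref{prop:cover}, we start from the lists $L$ and do the following. We compute the color that $p$ dictates for each forced vertex, and discard $p$ if some such vertex has no color available. We remove the color of each forced vertex from the lists of its neighbors. If all lists now have size at most two, we apply Theorem~\ref{thm:2sat}. We return the first coloring found, and answer ``no'' if none is found.

Since lists only shrink, any coloring returned is a coloring of $(G,L)$. Conversely, a coloring $f$ of $(G,L)$ extends a good member $p$ of the cover. For this $p$, every list of size three loses a color, while no vertex $v$ loses the color $f(v)$. So the algorithm finds a coloring.

\subsection{The running time}

We keep a table of the numbers $|N(u)\cap N(v)|$. A vertex $x$ contributes to $\deg(x)^2\le n\deg(x)$ entries, so building the table and updating it through all deletions takes time $O(n(n+m))$. With the table, we can test in time $O(n)$ whether a given vertex is dominated. An undominated vertex can become dominated only when one of its neighbors is deleted. Hence $O(n+m)$ tests suffice, and the deletions take time $O(n(n+m))$ in total.

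The same time suffices to prepare the cover. Breadth-first search from every vertex yields a bipartition or a shortest odd cycle. The vertices in Claim~\ref{cl:bip} are found from the table in time $O(n^2)$. The sets $A$ and $B$ are ordered by counting, in time $O(n+m)$ for each of their vertices, the edges it sees.

Finally, each precoloring is written down and processed in time $O(n+m)$. There are $O(n^3)$ of them, and at most $3^7$ if $G$ is $C_5$-free. Summing over the components gives the bounds of Theorem~\ref{thm:main}. \qed

\end{document}
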